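# Mixing Families of Schedules with Infinitely Many Growth Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many orderings (schedules) of $n$ events are needed if every $k$ of the events must be seen in a sufficiently rich collection of relative orders. For a fixed requirement, four growth rates are known: constant, $\log\log n$, $\sqrt{\log n}$ and $\log n$. The rate $\sqrt{\log n}$ was found by Girão, Michel and Tamitegama, in response to a question of Füredi from 1996. They asked whether the list is complete for requirements that only count distinct orders.

We show that it is not. The number of schedules needed to see every six events in 17 orders is $\Omega(\sqrt{\log n\log\log n})$ and $O((\log n)^{2/3})$.

For Füredi's general requirements, no finite list is complete. For every $p\ge1$ we give a requirement whose optimal families have size $\Theta((\log n)^{p/(p+1)})$.

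## 1 Introduction

Suppose that $n$ independent events can be executed in any order, and that each order costs one test. A tester interested in interactions among $k$ events at a time, for fixed $k\ge3$, can ask that every $k$ events be seen in all $k!$ relative orders. Spencer [8] showed that $\Theta(\log n)$ tests are necessary and sufficient. A tester who asks for less may pay less: one order and its reverse already show every $k$ events in two ways. Which costs occur between these extremes? Four growth rates have been identified, and we prove that there are infinitely many.

**Shattering and mixing families.** Call a linear order of the events a *schedule*. Let $f_k(n,t)$ be the least number of schedules of $n$ events that induce at least $t$ different orders on every $k$ events. For fixed $k\ge4$, Girão, Michel and Tamitegama [6], building on [7, 8], established that

$$
f_k(n,t)=\begin{cases}
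t & \text{if } t\le 2,\\
\Theta(\log\log n) & \text{if } 3\le t\le 2^{\lceil\log k\rceil},\\
\Theta(\sqrt{\log n}) & \text{if } 2^{\lceil\log k\rceil}<t\le\min\{2k,\,2^{\lceil\log k\rceil}+4\},\\
\Theta(\log n) & \text{if } 2^{k-1}<t\le k!.
\end{cases}
$$

They asked whether $f_k(n,t)$ has one of these four growth rates for all $k$ and $t$.

The question goes back to Füredi [5], who allowed an arbitrary monotone requirement on the set of induced orders and called the resulting families *mixing*. He asked whether the optimal size is always $\Theta(1)$, $\Theta(\log\log n)$ or $\Theta(\log n)$. The third line above refutes this, but leaves open whether a slightly longer list would do.

**New growth rates from patterns.** Our constructions use an idea of Chistikov, Majumdar and Niksic [4], who built small hitting families of schedules for trees. They describe a tuple of events by a *pattern*, which records the shape and the layers of its least common ancestors. One schedule then serves all tuples with the same pattern, and the number of patterns is polynomial in the height.

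Our events have no dependencies, so we are free to arrange them as the leaves of a tree of any height $h$. About $(\log n)/h$ depth-first traversals handle all tuples except some highly symmetric ones. If a pattern with $p$ layers describes each exceptional tuple, then $h^p$ more schedules finish the job. Balancing the two terms gives $(\log n)^{p/(p+1)}$. Our main technical work is in the lower bounds, which show that for suitable requirements no family of any kind beats this trade-off.

**Related work.** The closest work is [6]. From it we take lexicographic schedules over a large alphabet, which extend a construction of Hajnal and Spencer [8]. We also take the device of moving one digit to the front, and the observation that two pairs of events which are always ordered alike are the obstacle to having many orders. The case $p=1$ of Theorem 10 is essentially their result. The function $f_k(n,t)$ was studied earlier by Johnson and Wickes [7], and its classification also appears in the problem collection [1].

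Our lower bounds use two tools from computational geometry: Bentley's $k$-d trees [2], and the reweighting method of Chazelle and Welzl [3].

**Summary.** We obtain three results.

- The function $f_6(n,17)$ has none of the four known growth rates. This answers the question of [6] negatively (Section 4).
- Every rate $(\log n)^{p/(p+1)}$ occurs in Füredi's problem (Section 5).
- We have $f_k(n,2^{k-1})=\Omega((\log n)^{1-15/k})$. The lower bound in [6] is $\Omega(\sqrt{\log n})$ for every $k\ge4$ (Section 6).

The longer proofs are given in full in the appendix.

## 2 Mixing families of schedules

We first fix terminology for single schedules and then define the requirements on families. Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. Implied constants may depend on the fixed parameters $k$, $t$, $p$, $j$ and $r$.

**Preliminaries: Schedules.** A *family* $F$ is a finite list of schedules of a set $V$ of events. For $X\subseteq V$, we write $F|_X$ for the set of orders that $F$ induces on $X$.

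Two disjoint nonempty sets of events are *separated* in a schedule $\alpha$ if one of them entirely precedes the other. Otherwise they *overlap* in $\alpha$. Two ordered pairs $(x,y)$ and $(x',y')$ are *parallel* in $\alpha$ if $x<_\alpha y\iff x'<_\alpha y'$.

**Requirements.** A *requirement* on $k$ events is a collection $\mathcal S$ of sets of linear orders of $[k]$. It is *monotone* if it is closed under taking supersets.

**Definition 1 (mixing family).** A family $F$ of schedules of $[n]$ is *$\mathcal S$-mixing* if $F|_X\in\mathcal S$ for every $k$-element set $X$. Here $X$ is identified with $[k]$ in increasing order. The least size of such a family is $f(n,\mathcal S)$.

All our requirements are invariant under relabelling, so the identification plays no role. The function $f_k(n,t)$ corresponds to the collection of all sets of at least $t$ orders. The next two examples are used later.

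**Example 2 (two parallel pairs).** Of the 24 orders of four events $x,y,x',y'$, twelve make $(x,y)$ and $(x',y')$ parallel. The pairs are separated in four of these and overlap in the other eight.

**Example 3 (an outside event).** Take $m$ schedules of $n\ge2$ events and fix an event $x$. Classify the other events by the set of schedules in which they follow $x$. The largest class $Y$ has at least $n/2^{m+1}$ events, and every schedule puts $x$ before all of $Y$ or after all of $Y$. Adding $x$ to a subset of $Y$ therefore at most doubles the number of induced orders. Iterating recovers the bound $f_k(n,t)=\Omega(\log n)$ for $t>2^{k-1}$ from [6].

## 3 Schedules and trees

### 3.1 Definitions and overview

Trees appear in two ways. For upper bounds, we fix a tree and derive schedules from it (Section 3.2). For lower bounds, we are given the schedules and derive a tree from them (Section 3.3).

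Let $\Sigma$ be a finite alphabet of *digits*. We view the strings in $\Sigma^h$ as the leaves of a complete tree whose nodes are their prefixes. A prefix of length $i-1$ is in *layer* $i$, so its children differ in digit $i$. For distinct leaves $x$ and $y$, let $\delta(x,y)$ be the first position in which they differ. This is the layer of their least common ancestor.

A *lexicographic schedule* is specified by one linear order of $\Sigma$ for each layer. It compares $x$ and $y$ by comparing their digits in position $\delta(x,y)$, using the order of that layer.

### 3.2 Warm-up: lexicographic families of size $O(\log(h|\Sigma|))$

The following two facts are from [6], up to phrasing.

**Lemma 4.** *For fixed $k$ there is a family $\mathcal L$ of $O(\log(h|\Sigma|))$ lexicographic schedules of $\Sigma^h$ such that, for every $k$-element set $X$, the set $\mathcal L|_X$ contains the restriction of every lexicographic schedule.*

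*Proof.* A linear order of $[h]\times\Sigma$ gives an order of $\Sigma$ for each layer, and every lexicographic schedule arises in this way. Its restriction to $X$ depends only on the relative order of the fewer than $k^2$ symbols $(\delta(x,y),x_{\delta(x,y)})$ with $x\ne y$ in $X$.

By Spencer's theorem [8], an $N$-element set has $O(\log N)$ linear orders that induce all orders on every subset of size at most $k^2$. Apply this to $[h]\times\Sigma$. ∎

We call such a family *$k$-complete*.

**Lemma 5.** *If $(x,y)$ and $(x',y')$ are parallel in every lexicographic schedule, then $\delta(x,y)=\delta(x',y')$. Writing $i$ for this layer, we also have $x_i=x'_i$ and $y_i=y'_i$.*

*Proof.* Orders in different layers are independent, so the layers coincide. No order of $\Sigma$ can satisfy both $x_i<y_i$ and $y'_i<x'_i$. These two inequalities conflict only if $x_i=x'_i$ and $y_i=y'_i$. ∎

### 3.3 Halving trees

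Take a set of $2^\nu$ events and a sequence $\alpha_1,\dots,\alpha_g$ of schedules from a family $F$, with repetitions allowed and $g<\nu$. The nodes of the *halving tree* are sets of events. The root is the whole set. A node at depth $i-1$ has two children, namely its first and second halves in $\alpha_i$. This is a $k$-d tree with the schedules as coordinates.

An event $z$ *pierces* a set $Q$ in $\alpha$ if

$$\min\nolimits_\alpha Q\ \le_\alpha\ z\ <_\alpha\ \max\nolimits_\alpha Q .$$

Comparing first events gives the following observation.

> $(*)$ If two sets of size at least two are equal, or overlap in $\alpha$, then the $\alpha$-first event of one of them pierces the other in $\alpha$.

The next lemma is the usual stabbing bound for $k$-d trees.

**Lemma 6.** *Consider the $2^g$ descendants $g$ steps below a node, and suppose that each schedule $\alpha$ is used in $g_\alpha$ of these steps. Let $J\subseteq F$, and choose an event $z_\alpha$ for each $\alpha\in J$. At most $2^{\,g-\sum_{\alpha\in J}g_\alpha}$ of the descendants are pierced by $z_\alpha$ in $\alpha$ for all $\alpha\in J$.*

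*Proof.* If a node is pierced, so are its ancestors. When a node is halved by $\alpha\in J$, the event $z_\alpha$ pierces at most one child in $\alpha$. ∎

## 4 Seventeen orders on six events: families of size $O((\log n)^{2/3})$

This section answers the question of [6].

**Theorem 7.** *There is a constant $C$ such that, for all sufficiently large $n$,*

$$\tfrac18\sqrt{\log n\,\log\log n}\ \le\ f_6(n,17)\ \le\ C(\log n)^{2/3}.$$

*In particular, $f_6(n,17)$ is both $\omega(\sqrt{\log n})$ and $o(\log n)$.*

**Upper bound: Construction.** Put $h=\lceil(\log n)^{1/3}\rceil$ and $q=\lceil(\log n)/h\rceil$. Let $\Sigma=\{0,1\}^q$, and identify the events with distinct strings in $\Sigma^h$. Our family $F$ has three parts.

1. A 6-complete family $\mathcal L$ for $\Sigma^h$.
2. For each layer $i$, a family $\mathcal L_i$. To obtain it, encode each event $x$ as the *binary* string $x_i\,x_1x_2\cdots x_h$ of length $q(h+1)$, and take a 6-complete family for the binary strings of this length.
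3. For each pair of layers $i<l$, one schedule $\alpha_{i,l}$. It sorts the events in dictionary order of the key $(x_1,\dots,x_i,\ x_l,\ x_{i+1},\dots,x_h)$.

Parts 2 and 3 serve patterns with one and two layers, respectively. By Lemma 4,

$$|F|=O\bigl(q+h\log(qh)+h^2\bigr)=O\bigl((\log n)^{2/3}\bigr).$$

**Lemma 8.** *The family $F$ induces at least 17 orders on every six events.*

**Lower bound: Parallel pairs.** The lower bound is the case $r=3$ of the following lemma.

**Lemma 9.** *Fix $r\ge2$ and let $n$ be sufficiently large. Every family of at most $\frac18\sqrt{\log n\log\log n}$ schedules of $n$ events induces at most $2^r+8$ orders on some set of $2r$ events.*

The set consists of $r$ pairs that are parallel in every schedule. With this many schedules, we cannot also keep the pairs separated in all of them. A halving tree, however, confines the overlaps to $O(\log\log n)$ schedules. A pigeonhole argument then makes these few schedules contribute only eight orders. Both lemmas are proved in Appendix A.

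## 5 Mixing families of size $\Theta((\log n)^{p/(p+1)})$

For general requirements, we obtain matching bounds.

**Theorem 10.** *For every $p\ge1$ there is a monotone requirement $\mathcal S_p$ on $3p+1$ events with*

$$f(n,\mathcal S_p)=\Theta\bigl((\log n)^{p/(p+1)}\bigr).$$

The requirement concerns nested copies of Example 2.

**Definition 11 (ladder).** A *$j$-ladder* consists of $3j+1$ distinct events, labelled $z$ and $a_s,b_s,c_s$ for $1\le s\le j$. Put

$$Z_s=\{z\}\cup\{a_t,b_t,c_t: t>s\}.$$

An order is *aligned* with the ladder if, for every $s$:

- (a) none of $a_s,b_s,c_s$ lies between two events of $Z_s$;
- (b) the pairs $(a_s,z)$ and $(b_s,c_s)$ are parallel.

The order *crosses rung $s$* if $\{a_s,z\}$ and $\{b_s,c_s\}$ overlap in it.

A set of orders of $[3p+1]$ belongs to $\mathcal S_p$ if, for every labelling of $[3p+1]$ as a $p$-ladder, it contains an order that either is not aligned or crosses all $p$ rungs. This requirement is monotone.

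We split the proof into three lemmas. In the first two, the events are strings in $\Sigma^h$ and $\mathcal L$ is a $(3p+1)$-complete family. Patterns and conformance are defined after the statements.

**Lemma 12.** *If all schedules of $\mathcal L$ are aligned with a $p$-ladder, then the ladder conforms to some pattern.*

**Lemma 13.** *For each pattern, a single schedule crosses all rungs of all $p$-ladders that conform to it.*

**Lemma 14.** *For all $j,p\ge1$ there is $c>0$ with the following property. For sufficiently large $n$, given at most $c(\log n)^{p/(p+1)}$ schedules of $n$ events, there is a $j$-ladder such that each schedule is aligned with it and crosses fewer than $p$ of its rungs.*

**Definition 15 (pattern, conformance).** A *pattern* is a sequence of layers $1\le i_1<\dots<i_p\le h$. A $p$-ladder *conforms* to it if, for every $s$:

- all events of $Z_s$ agree in their first $i_s$ digits;
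- in position $i_s$, the events $a_s,b_s$ share one digit and the events $z,c_s$ share a different digit.

*Proof of Lemma 12.* By completeness, every lexicographic schedule is aligned with the ladder. By (a) and (b), for each $y\in Z_s$ the pairs $(a_s,y)$ and $(b_s,c_s)$ are parallel in all these schedules.

Put $i_s=\delta(b_s,c_s)$. By Lemma 5, each $y\in Z_s$ agrees with $a_s$ before position $i_s$. In that position, $y$ agrees with $c_s$ and $a_s$ agrees with $b_s$. This gives both conditions of Definition 15. For $s<p$, the events $b_{s+1}$ and $c_{s+1}$ belong to $Z_s$, so $i_{s+1}>i_s$. ∎

*Proof of Lemma 13.* Sort the events in dictionary order of the key

$$(x_{i_1},\dots,x_{i_p},\ x_1,\dots,x_h).$$

Consider rung $s$ of a conforming ladder. If $s>1$, its four events lie in $Z_{s-1}$, so they agree in the first $s-1$ entries of the key. Entry $s$ separates $\{a_s,b_s\}$ from $\{z,c_s\}$. Hence $\{a_s,z\}$ and $\{b_s,c_s\}$ overlap. ∎

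Lemma 14 is proved in Appendix B. Given $m$ schedules, we find the rungs one at a time, each in a new halving tree. Schedules that have already crossed rungs receive more halving steps. As a result, only an $O((m/\log n)^p)$ fraction of the schedules can cross $p$ rungs. When $m^{p+1}$ is small compared with $(\log n)^p$, none does.

*Proof of Theorem 10.* Take $h=\lceil(\log n)^{1/(p+1)}\rceil$ and $|\Sigma|=2^{\lceil(\log n)/h\rceil}$. Add to $\mathcal L$ the schedule from Lemma 13 for each of the at most $h^p$ patterns. By Lemmas 12 and 13, the resulting family is $\mathcal S_p$-mixing. Its size is

$$O\bigl((\log n)/h+\log h+h^p\bigr)=O\bigl((\log n)^{p/(p+1)}\bigr).$$

Lemma 14 with $j=p$ gives the matching lower bound. ∎

## 6 From mixing families to counting orders

Ladders also give lower bounds for requirements that only count orders. We derive one and then describe what our methods leave undecided.

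**Exponents close to one.** It was conjectured in [6] that $f_k(n,t)$ is logarithmic only when $t>2^{k-1}$. We show that, at $t=2^{k-1}$, no bound $O((\log n)^{1-\varepsilon})$ can hold with $\varepsilon>0$ independent of $k$.

**Theorem 16.** *Let $k\ge4$ and $p=\lceil k/15\rceil$. Then*

$$f_k(n,2^{k-1})=\Omega\bigl((\log n)^{p/(p+1)}\bigr).$$

*In particular, $f_k(n,2^{k-1})=\Omega((\log n)^{1-15/k})$.*

*Proof.* Write $k=3j+1+u$ with $u\in\{0,1,2\}$, so that $p-1=\lfloor j/5\rfloor$. Take $m\le c'(\log n)^{p/(p+1)}$ schedules, with $c'$ small and $n$ large. Apply Example 3 a total of $u$ times, each time inside the class just found. At least $n/2^{2m+2}\ge\sqrt n$ events remain. Among them, take the $j$-ladder given by Lemma 14.

By condition (a), an aligned order of the ladder is determined by its restrictions to the quadruples $\{a_s,b_s,c_s,z\}$. Indeed, the order on $\{a_s,b_s,c_s\}\cup Z_s$ is obtained by substituting the ordered block $Z_s$ for $z$.

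By Example 2, an uncrossed rung has four possible orders and a crossed rung has eight. The number of induced orders on the ladder is therefore at most

$$
4^j\sum_{i\le j/5}\binom ji2^i
\ \le\ 4^j\,8^{j/5}\sum_{i=0}^{j}\binom ji4^{-i}
\ =\ 4^j\Bigl(\tfrac54\cdot8^{1/5}\Bigr)^j
\ <\ 8^j,
$$

where the last step uses $8\cdot(5/4)^5<32$. Together with the $u$ outside events, we have $k$ events with fewer than $2^u8^j=2^{k-1}$ orders. ∎

**The exact rate for six events.** Theorem 7 excludes the four known rates, but does not determine the growth of $f_6(n,17)$. The proof of Lemma 9 loses a factor exponential in the number of schedules with overlaps. A polynomial improvement of the lower bound would need a different treatment of those schedules.

**The number of rates for counting requirements.** The requirements $\mathcal S_p$ depend on which orders occur, and not only on how many. Thus we prove that infinitely many rates occur for mixing families, but only that at least five occur among the functions $f_k(n,t)$.

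## 7 Conclusions

The four known growth rates do not describe all partial shattering problems, and no finite list describes all mixing problems. The new rates come from balancing the size of an alphabet against the number of patterns in a tree. Halving trees and reweighting show that, for ladders, this balance is optimal among all families of schedules.

## A Six events

### A.1 Proof of Lemma 8

Fix a set $X$ of six events. A node of the tree of $\Sigma^h$ is *branching* if at least two of its children have events of $X$ below them. Let $D(v)$ be the set of digits leading to these children of $v$. Summing over branching nodes,

$$\sum_v(|D(v)|-1)=5.$$

The restriction of a lexicographic schedule to $X$ determines, and is determined by, the orders of the sets $D(v)$. Hence $N=\bigl|\mathcal L|_X\bigr|$ is a product of one factor per layer. Each factor counts the ways in which a linear order of $\Sigma$ can order the sets $D(v)$ in that layer.

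We need two observations.

*Each $\mathcal L_i$ induces at least eight orders on $X$.* The six binary encodings are distinguished by their bits in the positions where some two of them first differ. There must be at least three such positions. Each can be ordered in two ways independently, and different choices give different orders on $X$.

*Squares make these orders new.* Say that layer $i$ *has a square* if two branching nodes in it have two digits in common. We can then choose $x,y\in X$ below the first node and $x',y'\in X$ below the second, with

$$x_i=x'_i\ne y_i=y'_i .$$

The pairs $\{x,y\}$ and $\{x',y'\}$ are separated in every schedule of $\mathcal L$. They overlap in every schedule of $\mathcal L_i$, since those schedules sort by digit $i$ first. Thus $\mathcal L|_X$ and $\mathcal L_i|_X$ are disjoint.

**Case 1: no layer has a square.** Branching nodes in the same layer have disjoint sets of at least two events below them. So each layer contains at most three branching nodes.

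Suppose each layer contains at most two. Linear orders of two sets sharing at most one digit always have a common extension. Therefore

$$N=\prod_v|D(v)|!\ \ge\ 2^5.$$

Suppose instead that some layer contains three. Each has exactly two events below it, and their digit pairs are three distinct edges on $\Sigma$. These edges form a triangle or a forest, so the layer contributes a factor of at least 6. Above these nodes there is either one ternary branching node, or two binary ones in different layers. This contributes a factor of at least 4, so $N\ge24$.

**Case 2: some layer $i$ has a square, and $N\ge9$.** The families $\mathcal L$ and $\mathcal L_i$ together give at least $9+8$ orders.

**Case 3: $N\le8$.** At least two layers contain branching nodes, since otherwise $N=6!$. A node with three or more children would then give $N\ge6\cdot2$. So all branching nodes are binary, and there are five of them.

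Distinguishing six events now requires at least three layers, each contributing a factor of at least 2. Hence there are exactly three such layers $i<j<l$, and $N=8$. Each factor equals 2, so all branching nodes in one layer have the same digit pair. Layer $i$ contains one branching node and layer $j$ contains at most two. Two possibilities remain.

*Layers $j$ and $l$ contain two branching nodes each.* Both layers have squares, so $\mathcal L|_X$ is disjoint from $\mathcal L_j|_X$ and from $\mathcal L_l|_X$.

Let $\{x,y\}$ and $\{x',y'\}$ be the pairs of the square in layer $l$. In the encoding used for $\mathcal L_j$, the events $x,y$ share the prefix $x_j\,x_1\cdots x_{l-1}$. The events $x',y'$ share a different prefix of the same length. The two pairs are therefore separated throughout $\mathcal L_j$, whereas they overlap throughout $\mathcal L_l$. All three sets of orders are disjoint, giving at least 24 orders.

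*Layer $j$ contains one branching node and layer $l$ contains three.* Then $X$ consists of three pairs $P_1,P_2,P_3$, any two of which form a square in layer $l$. Number them so that $P_1$ splits off in layer $i$, and $P_2,P_3$ split in layer $j$. The families $\mathcal L$ and $\mathcal L_l$ give at least 16 orders.

In $\alpha_{i,l}$, the pairs $P_2$ and $P_3$ overlap, which never happens in $\mathcal L$. The pairs $P_1$ and $P_2$ are separated in $\alpha_{i,l}$, which never happens in $\mathcal L_l$. This schedule supplies a seventeenth order. ∎

### A.2 Proof of Lemma 9

**Parameters.** Put $\lambda=\log n$. By adding schedules, we may assume that the family $F$ has exactly $m=\lfloor\frac18\sqrt{\lambda\log\lambda}\rfloor$ members. Define

$$R=\Bigl\lfloor\frac{\lambda-1}{m}\Bigr\rfloor,\qquad K=\Bigl\lfloor\frac{4m}{R}\Bigr\rfloor,\qquad \rho=\lceil\log m\rceil,\qquad L=r(K+1)4^K .$$

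For large $n$ we have $R\ge\lambda/(2m)$, so $K\le 8m^2/\lambda\le\frac18\log\lambda$ and $L=O(\lambda^{1/4}\log\lambda)$. Both $m$ and $R$ are $\lambda^{1/2+o(1)}$. Consequently, for large $n$,

$$K<m,\qquad L\rho\le R/2,\qquad (K+1)\log(4m)+L(2K+3)\le m. \tag{1}$$

Build a halving tree on $2^{Rm+1}$ of the events, with $R$ *rounds*, each using every schedule once. Its leaves are disjoint pairs. Name the events of each leaf $P$ arbitrarily as $x_P$ and $y_P$. By the pigeonhole principle, some set $\mathcal P$ containing at least a $2^{-m}$ fraction of the leaves has all its pairs $(x_P,y_P)$ parallel in every schedule.

**The process.** We maintain a node $U$ at a boundary between rounds, a set $\mathcal P$ of leaves below $U$, and a set $E\subseteq F$. For each $\alpha\in E$ there is an event $z_\alpha$ that pierces every member of $\mathcal P$ in $\alpha$. Initially $U$ is the root and $E$ is empty.

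The *density* of $\mathcal P$ is its proportion among the leaves below $U$. We repeat the following two steps, giving priority to the first, until the second has been performed $L$ times.

*Piercing step.* Suppose that, for some $\alpha\notin E$, an event pierces at least a $1/(4m)$ fraction of $\mathcal P$ in $\alpha$. Call this event $z_\alpha$, keep only the leaves it pierces, and add $\alpha$ to $E$. The density falls by a factor of at most $4m$.

*Selection step.* Suppose that no piercing step is possible. Choose $A,B\in\mathcal P$ independently and uniformly. By $(*)$, for each $\alpha\notin E$ the probability that they are equal or overlap in $\alpha$ is at most $2/(4m)$. By the union bound, we can fix $A$ so that at least half of the leaves $B\in\mathcal P$ are distinct from $A$ and separated from it in every $\alpha\notin E$. Here $E\ne F$, by the invariant below.

Classify these leaves $B$ by three pieces of data:

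1. the ancestor $U'$ of $B$ that lies $\rho$ rounds below $U$;
2. for each $\alpha\notin E$, the side of $A$ on which $B$ lies;
3. for each $\alpha\in E$, the comparison of $x_B$ with $x_A$ and the comparison of $y_B$ with $y_A$.

To count the classes, let $J(U')$ be the set of schedules in which $x_A$ pierces $U'$. For a schedule outside $J(U')$, the side in item 2 is determined by $U'$. By Lemma 6, items 1 and 2 therefore take at most

$$
\sum_{U'}2^{|J(U')|}
=\sum_{J\subseteq F}\#\{U':J\subseteq J(U')\}
\le\sum_{J\subseteq F}2^{\rho(m-|J|)}
=(2^\rho+1)^m
\le 3\cdot2^{\rho m}
$$

values. Item 3 takes at most $4^{|E|}$ values.

Record $A$ as *selected*. Replace $\mathcal P$ by a largest class and $U$ by the corresponding node $U'$. The number of leaves below the current node falls by a factor of $2^{\rho m}$. The density therefore falls by a factor of at most $2\cdot3\cdot4^{|E|}\le2^{2|E|+3}$.

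**The invariant $|E|\le K$.** Suppose that $|E|$ reaches $K+1$. By that time there have been $K+1$ piercing steps and at most $L$ selection steps, the latter all with $|E|\le K$. By (1), the density is at least $2^{-2m}$, and at least $R/2$ rounds remain below $U$.

On the other hand, Lemma 6 bounds the density by $2^{-|E|R/2}$. Hence $|E|\le4m/R$, which contradicts the definition of $K$. So the invariant holds, and the process completes all $L$ selection steps.

**Counting orders.** Label each selection step by the current set $E$ and the value of item 3 on the retained class. The set $E$ only grows, so it takes at most $K+1$ values. There are thus at most $(K+1)4^K$ labels, and some $r$ steps have the same label.

Let $A_1,\dots,A_r$ be the pairs selected in these steps, in order, and let $E$ be their common set. For $s<t$, the pair $A_t$ belongs to the class retained when $A_s$ was selected.

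Consider $\alpha\notin E$. For each $s<r$, the pair $A_s$ lies before all the later pairs or after all of them. All $r$ pairs are parallel. These schedules therefore induce at most $2^{r-1}\cdot2=2^r$ orders on $A_1\cup\dots\cup A_r$.

Consider $\alpha\in E$. The pairs are parallel and are all pierced by $z_\alpha$. So either all the events $x_{A_s}$ precede all the events $y_{A_s}$, or the reverse holds. Since the labels agree, each of the sequences $x_{A_1},\dots,x_{A_r}$ and $y_{A_1},\dots,y_{A_r}$ is monotone in $\alpha$. These schedules induce at most $2\cdot2\cdot2=8$ orders.

In total there are at most $2^r+8$ orders. ∎

## B Ladders

### B.1 Finding one rung

**Lemma 17.** *Let $F$ be a family of $m\ge1$ schedules with positive weights $w(\alpha)$ of total $W$. Let $\mu\ge4m$ and $\nu\ge2\mu$ be integers, and let $V$ be a set of at least $2^\nu$ events. There are distinct $a,b,c\in V$ and a set $Y\subseteq V\setminus\{a,b,c\}$ with $|Y|\ge2^{\nu-2\mu}$ such that:*

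1. *no schedule puts any of $a,b,c$ between two events of $Y$;*
2. *for each $y\in Y$, the pairs $(a,y)$ and $(b,c)$ are parallel in every schedule;*
3. *the schedules in which $\{a\}\cup Y$ and $\{b,c\}$ overlap have total weight at most $7mW/\mu$.*

*Proof.* Put $R_\alpha=\lfloor\mu\,w(\alpha)/W\rfloor$, and write $R(J)=\sum_{\alpha\in J}R_\alpha$. Then $\mu-m<R(F)\le\mu$. Build a halving tree on $2^\nu$ events of $V$ that uses each $\alpha$ in $R_\alpha$ steps. Each leaf has at least $2^{\nu-\mu}$ events.

Apply Example 3 inside each leaf $Q$. This gives an event $a_Q$, a set $Y_Q\subseteq Q\setminus\{a_Q\}$ of size at least $2^{\nu-\mu-m-1}$, and a set $\sigma(Q)\subseteq F$. The event $a_Q$ precedes $Y_Q$ in the schedules of $\sigma(Q)$ and follows it in the others.

Choose leaves $Q,Q'$ independently and uniformly. Since $\sigma$ takes at most $2^m$ values,

$$\Pr[\sigma(Q)=\sigma(Q')]\ge2^{-m}.$$

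Let $J(Q,Q')$ be the set of schedules $\alpha$ in which $\min_\alpha Q$ pierces $Q'$. For fixed $Q$ and $J$, Lemma 6 gives $\Pr[J\subseteq J(Q,Q')]\le2^{-R(J)}$. A union bound over $J$ yields

$$\Pr\bigl[R(J(Q,Q'))\ge2m+2\bigr]\le2^m\cdot2^{-2m-2}=2^{-m-2}.$$

The same holds with $Q$ and $Q'$ exchanged. We can therefore fix leaves with

$$\sigma(Q)=\sigma(Q'),\qquad R(J(Q,Q'))\le2m+1,\qquad R(J(Q',Q))\le2m+1 .$$

They are distinct, because $J(Q,Q)=F$ and $R(F)>3m\ge2m+1$.

Let $a=a_Q$ and $b=a_{Q'}$, and choose any $c\in Y_{Q'}$. Classify the events of $Y_Q$ by their comparisons with $b$ and $c$ in all schedules, and let $Y$ be a largest class. Then

$$|Y|\ge2^{\nu-\mu-m-1}/4^m\ge2^{\nu-2\mu},$$

and properties 1 and 2 hold.

By $(*)$, the leaves $Q$ and $Q'$ are separated in every schedule outside $J=J(Q,Q')\cup J(Q',Q)$. Since $w(\alpha)<(R_\alpha+1)W/\mu$, the weight of $J$ is at most

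$$(R(J)+m)\,W/\mu\ \le\ (5m+2)\,W/\mu\ \le\ 7mW/\mu .$$

This proves property 3. ∎

### B.2 Proof of Lemma 14

Let $m\ge1$ be the number of schedules. Put $\mu=\lfloor(\log n)/(2j)\rfloor$ and $\theta=\mu/(7m)$. For a sufficiently small constant $c$ and large $n$, the assumption $m\le c(\log n)^{p/(p+1)}$ gives $\mu^p\ge7^p2^jm^{p+1}$. Equivalently,

$$\theta^p\ge2^jm. \tag{2}$$

In particular $\theta>1$, so $\mu\ge4m$.

Start with a set $Y_0$ of $2^{2j\mu}$ events, and give each schedule weight 1. For $s=1,\dots,j$, apply Lemma 17 to $Y_{s-1}$ with the current weights and with $\nu=2(j-s+1)\mu$. This produces events $a_s,b_s,c_s$ and a set $Y_s$ of size at least $2^{2(j-s)\mu}$.

After each application, multiply by $1+\theta$ the weight of every schedule in which $\{a_s\}\cup Y_s$ and $\{b_s,c_s\}$ overlap. By property 3, these schedules carry at most a $1/\theta$ fraction of the total weight. So the total weight at most doubles at each step, and it ends at no more than $2^jm$.

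Choose $z\in Y_j$. The chosen events form a $j$-ladder with $Z_s\subseteq Y_s$ for all $s$. By properties 1 and 2, every schedule is aligned with it.

A schedule that crosses rung $s$ had its weight multiplied at step $s$. If some schedule crossed $p$ rungs, its final weight would be at least $(1+\theta)^p$. By (2), this exceeds $2^jm$, which bounds the total weight. Hence every schedule crosses fewer than $p$ rungs. ∎
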